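\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Oo}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Dissipation of bias for elliptic curves over function fields]{A short proof of the dissipation of bias\\ for elliptic curves over function fields}
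\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cha, Fiorilli and Jouve proved a central limit theorem for the prime number race of an elliptic curve over a function field, and deduced that most quadratic twists of degree $d$ have bias $O(d^{-1/2})$. We give a short proof of both results. It includes a proof of the generic linear independence of the zeros, which they obtain in a separate paper from the large sieve. We use no sieve, no computation of Galois groups and no estimates for Bessel functions, and we quote no big monodromy theorem. The key point is that dependent zeros satisfy a relation with small coefficients, and that a single polynomial on the orthogonal group detects all such relations.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Background}

Chebyshev's bias is the tendency of the primes $3\bmod 4$ to stay ahead of the primes $1\bmod 4$. Rubinstein and Sarnak \cite{RS94} measured it by means of a limiting distribution, assuming the Generalized Riemann Hypothesis and the linear independence (LI) of the ordinates of the zeros. Races between the Frobenius traces of an elliptic curve over $\Qq$ were then studied by Mazur \cite{Maz08}, Sarnak \cite{Sar07} and Fiorilli \cite{Fio14}, while Cha \cite{Cha08} carried the theory over to $\Ff_q[t]$.

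These two lines meet in the work of Cha, Fiorilli and Jouve \cite{CFJ16}, who show unconditionally that for most quadratic twists of an elliptic curve over a function field the race is almost fair. Their proof has three stages. The limiting distribution is constructed from explicit formulas for all symmetric powers and from the theory of almost periodic functions. A central limit theorem is then proved under LI, by estimating a product of Bessel functions in several ranges with the help of a Littlewood type bound for $L'/L$; Devin and Meng \cite{DM21} follow a similar plan for other races. Finally, LI for most twists is taken from the companion paper \cite{CFJ17}. There the large sieve for Frobenius and Katz's monodromy theorems show that the $L$-functions have large Galois groups, and LI follows from the representation theory of Weyl groups.

The method of this last stage is due to Kowalski \cite{Kow08}. For families with big symplectic monodromy he also sketches a second approach, suggested by Katz, which combines Serre's theory of Frobenius tori (see \cite[\S5]{Chi04}) with a uniform Chebotarev theorem \cite[\S7]{Kow08}. That is the earlier work closest to ours. We borrow its underlying idea, which is Serre's: relations between Frobenius eigenvalues can be read off from their valuations.

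The purpose of this note is to shorten all three stages. In Section~\ref{sec:race} one point count shows that the race is a trigonometric polynomial up to $o(1)$. In Section~\ref{sec:family} we prove generic LI. Cramer's rule takes the place of Frobenius tori, one application of Deligne's estimate takes the place of the sieve or of Chebotarev's theorem, and the monodromy group is computed on the spot. In Section~\ref{sec:CLT} we evaluate the variance with the Poisson kernel, after which only the classical limit theorem for bounded independent summands is needed. The examples of \cite{CFJ16} in Ulmer's family are a separate matter, and we do not revisit them.

\subsection*{Notations}
Let $C$ be a smooth proper geometrically connected curve of genus $g$ over a finite field $\Ff_q$ of characteristic $p$, and let $K=\Ff_q(C)$. Let $E/K$ be an elliptic curve whose $j$-invariant is not constant, and let $\mathfrak n_E$ be its conductor. We write
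\[
L(E/K,T)=\prod_{j=1}^N(1-q\ee^{\ii\theta_j}T)\in\Zz[T],\qquad N=4g-4+\deg\mathfrak n_E,
\]
with $\theta_j\in\Rr/2\pi\Zz$. The multiplicity of $\theta$ among the $\theta_j$ is $m(\theta)$, so that $r=m(0)$ is the analytic rank. The standard Gaussian distribution function is denoted by $\Phi$.

\subsection{Main results}

At a place $v$ of good reduction, write the trace of Frobenius as $a_v=2q^{\deg v/2}\cos\vartheta_v$. The race in question is
\[
T_E(X)=-\frac{X}{q^{X/2}}\sum_{\substack{\deg v\le X\\ v\text{ good}}}2\cos\vartheta_v\qquad(X=1,2,\dots).
\]
Let $\underline\delta(E)$ and $\overline\delta(E)$ be the lower and upper natural densities of $\{X: T_E(X)>0\}$, and let $\delta(E)$ be their common value when they agree. A random variable $X_E$ gives the \emph{limiting distribution} of $T_E$ if $M^{-1}\sum_{X\le M}h(T_E(X))\to\mathbb E[h(X_E)]$ for all bounded continuous $h$.

\begin{definition}\label{def:LI}
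Let $\theta_1,\dots,\theta_k$ be the angles lying in $(0,\pi)$, listed with multiplicity. We say that $E$ \emph{satisfies LI} if $m(\pi)\le1$ and $\pi,\theta_1,\dots,\theta_k$ are linearly independent over $\Qq$.
\end{definition}

This condition is implied by the one in \cite[Def.~4.1]{CFJ16}. The first result is \cite[Th.~1.2]{CFJ16}, together with its quantitative forms \cite[Th.~4.5 and Cor.~4.6]{CFJ16}.

\begin{theorem}\label{th:race}
\begin{enumerate}
\item[(i)] The function $T_E$ has a limiting distribution, and
\begin{align*}
\mathbb E[X_E]&=\frac{\sqrt q}{\sqrt q-1}\Big(r-\frac12\Big),\\
\mathbb V[X_E]&=\Big(\frac{\sqrt q}{\sqrt q+1}\Big)^2\Big(m(\pi)-\frac12\Big)^2+\sum_{\theta\ne0,\pi}\frac{m(\theta)^2}{|1-q^{-1/2}\ee^{-\ii\theta}|^2}.
\end{align*}
\item[(ii)] Suppose that $E$ satisfies LI and that $r+1\le N/2$. Then $\delta(E)$ exists and, with absolute implied constants,
\[
\Big|\delta(E)-\frac12\Big|\ll\frac{r+1}{\sqrt N},\qquad
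\sup_{x\in\Rr}\bigg|\Pp\bigg[\sqrt{\frac{q-1}{qN}}\,X_E\le x\bigg]-\Phi(x)\bigg|\ll\frac{r+\sqrt{g+1}}{\sqrt N}.
\]
In particular, along any family of curves over $K$ satisfying LI with $N\to\infty$ and $r=o(\sqrt N)$, the normalized variable tends in law to the standard Gaussian and $\delta(E)\to\frac12$.
\end{enumerate}
\end{theorem}

We turn to twists. Suppose that $p\ge5$ and write $E\colon y^2=x^3+ax+b$. For nonzero $f\in\Ff_{q^n}(C)$, let $E_f$ be the curve $y^2=x^3+f^2ax+f^3b$ over $\Ff_{q^n}(C)$. Let $D$ be an effective divisor on $C$ of degree $d\ge1$, and regard the Riemann--Roch space $\mathcal L(D)$ as an affine space over $\Ff_q$. Our parameter space is any nonempty Zariski open subset $\mathcal F$ of $\mathcal L(D)\setminus\{0\}$. For $C=\Pp^1$ and $D=d\cdot\infty$, one such subset is the space $\mathcal F_d$ of \cite{CFJ16}, formed by the squarefree polynomials of degree $d$ that are prime to a fixed polynomial. The second result is \cite[Th.~1.3]{CFJ16}.

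\begin{theorem}\label{th:generic}
There are an absolute constant $c$ and a constant $c_E>0$, depending only on $E/K$, with the following property. If $d\ge3g$, then
\[
\frac12-\frac c{\sqrt d}\le\underline\delta(E_f)\le\overline\delta(E_f)\le\frac12+\frac c{\sqrt d}
\]
for all $f\in\mathcal F(\Ff_{q^n})$ outside a subset of proportion $\ll_{E,D,\mathcal F}q^{-nc_E/d^2}$. If moreover $d>320$, then $\delta(E_f)$ exists outside such a subset.
\end{theorem}

\begin{remark}
The variance in the arXiv version of \cite{CFJ16} has $m(\pi)^2+\frac14$ where we have $(m(\pi)-\frac12)^2$. The two agree when $m(\pi)=0$. Otherwise the cross term is needed, because the inverse zero $-q$ and the squares of primes both contribute multiples of $(-1)^X$.
\end{remark}

\begin{remark}
The twisting family of \cite{CFJ16,CFJ17} also requires $p\ge5$. Unlike those papers, we do not assume that $E$ has a place of multiplicative reduction. The condition $d\ge3g$ is empty for $\Pp^1$, the only case in which \cite{CFJ16} spells out the family. In higher genus it is weaker than the condition $d\ge4g+4$ of Katz's monodromy theorem \cite[Ch.~5]{Kat02}.
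\end{remark}

\section{The limiting distribution of the race}\label{sec:race}

\subsection{Recollection on $L$-functions}

Let $x\in C(\Ff_{q^n})$ lie over a place $v$ of degree $e$. Put $\lambda_n(x)=2\cos(n\vartheta_v/e)$ if $v$ is good. If $v$ is bad, put $\lambda_n(x)=q^{-n/2}a_v^{n/e}$, with the usual $a_v\in\{0,\pm1\}$. Thus $|\lambda_n(x)|\le2$. The logarithm of the Euler product of $L(E/K,T)$ gives
\begin{equation}\label{eq:trace}
s_n:=\sum_{j=1}^N\ee^{\ii n\theta_j}=-q^{-n/2}\sum_{x\in C(\Ff_{q^n})}\lambda_n(x).
\end{equation}
We also need
\begin{equation}\label{eq:weil}
\big|\#C(\Ff_{q^n})-q^n-1\big|\le2gq^{n/2},\qquad
\sum_{x\in C(\Ff_{q^n})}\lambda_n(x)^2=q^n+O_E(q^{n/2}).
\end{equation}
The first estimate is Weil's. For the second, $\lambda_n(x)^2-1$ is the normalized trace on the symmetric square at a good point, and $L(\Sym^2E/K,T)$ is a polynomial whose inverse zeros have modulus $q^{3/2}$ (see \cite{Del80} and \cite[\S3.1.7]{Ulm05}).

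\subsection{An explicit formula: proof of Theorem~\ref{th:race}(i)}

As in \cite{DM21}, we absorb the squares of primes into the multiplicities. Set $\mu(\theta)=m(\theta)-\frac12$ for $\theta\in\{0,\pi\}$, and $\mu(\theta)=m(\theta)$ otherwise. Set also
\[
\rho=q^{-1/2},\qquad w(\theta)=(1-\rho\ee^{-\ii\theta})^{-1}.
\]

\begin{proposition}\label{prop:explicit}
As $X\to\infty$ we have $T_E(X)=\sum_\theta\mu(\theta)w(\theta)\ee^{\ii X\theta}+o(1)$.
\end{proposition}

\begin{proof}
Let $t_n=-nq^{-n/2}\sum2\cos\vartheta_v$, summed over the good places of degree $n$. We sort the points in \eqref{eq:trace} by degree. The good points of degree $n$ contribute $t_n$. The bad points and those of degree at most $n/3$ contribute $O_E(q^{-n/6})$. If $n$ is even, then $\lambda_n=\lambda_{n/2}^2-2$ at the good points of $C(\Ff_{q^{n/2}})$, so by \eqref{eq:weil} the points of degree $n/2$ contribute $1+o(1)$. Hence
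\[
t_n=\beta_n+o(1),\qquad\text{where }\ \beta_n:=s_n-\frac{1+(-1)^n}2=\sum_\theta\mu(\theta)\ee^{\ii n\theta}\quad(n\in\Zz).
\]
Since $X/(X-h)\le h+1$ for $0\le h<X$, dominated convergence gives
\[
T_E(X)=\sum_{h=0}^{X-1}\frac X{X-h}\,\rho^ht_{X-h}=\sum_{h\ge0}\rho^h\beta_{X-h}+o(1).
\]
It remains to sum the geometric series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:race}(i)]
Let $\theta$ run over the finite support of $\mu$. By the Kronecker--Weyl theorem, the powers of $(\ee^{\ii\theta})_\theta$ equidistribute in the compact group that they generate. If $(z_\theta)_\theta$ is a Haar random element of this group, the limiting distribution is therefore given by
\begin{equation}\label{eq:model}
X_E=\sum_\theta\mu(\theta)w(\theta)z_\theta.
\end{equation}
The coordinates $z_\theta$ are distinct characters of the group, hence orthonormal, and $z_0=1$. So the mean is $\mu(0)w(0)$ and the variance is $\sum_{\theta\ne0}\mu(\theta)^2|w(\theta)|^2$.
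\end{proof}

\section{Katz's family}\label{sec:family}

In this section $p\ge5$ and $d\ge2g+107$. We write $Q=q^n$ with $n$ large, and implied constants may depend on $E$ and $D$. Let $S$ be the union of the support of $D$ and the bad locus of $E$. Let $\mathcal U\subset\mathcal L(D)$ be the open set of nonzero $f$ having $d$ distinct geometric zeros outside $S$. It is nonempty by Bertini's theorem, since $D$ is very ample. It therefore contains all but a proportion $O(1/Q)$ of the $\Ff_Q$-points of $\mathcal L(D)$. We write $\mathbb E_f$ for the average over $\mathcal U(\Ff_Q)$.

Katz \cite[\S5.2 and Ch.~7]{Kat02} constructs a lisse $\ell$-adic sheaf $\mathcal G$ on $\mathcal U$ (with $\ell\ne p$), pure of weight $0$ and orthogonally self-dual, such that
\[
L(E_f/\Ff_Q(C),T)=\det(1-QT\Frob_f\mid\mathcal G)\qquad(f\in\mathcal U(\Ff_Q)).
\]
In this section $N$ denotes its rank. The conductor exponent of $E_f$ is $2$ at the zeros of $f$, at most $2$ on $S$, and $0$ elsewhere, so
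\begin{equation}\label{eq:N}
2d-4\le N\le4d+O_E(1).
\end{equation}
Our aim is the following case of the main result of \cite{CFJ17}.

\begin{theorem}\label{th:LI}
For all $f\in\mathcal U(\Ff_Q)$ outside a subset of proportion $O(Q^{-1/(3N^2)})$, the curve $E_f$ satisfies LI and has analytic rank at most $1$.
\end{theorem}

\subsection{Deligne's estimate}

Fix an isomorphism $\overline\Qq_\ell\simeq\Cc$. The semisimple part of $\Frob_f$ defines a conjugacy class $\Theta_f$ in the compact group $\Oo(N)$. The geometric monodromy group $G\subset\Oo_N(\Cc)$ of $\mathcal G$ is reductive \cite[3.4.1]{Del80}. For every algebraic representation $\Lambda$ of $\Oo_N$ we have
\begin{equation}\label{eq:deligne}
\mathbb E_f\tr\Lambda(\Theta_f)=\sum_{i=1}^{\dim\Lambda^G}\omega_i^n+O(Q^{-1/2}\dim\Lambda),
\end{equation}
where the $\omega_i$ have modulus $1$ and do not depend on $n$, and the implied constant does not depend on $\Lambda$. This is the standard estimate behind Deligne's equidistribution theorem. In the trace formula the top cohomology group gives the main term, and the others are bounded by \cite[3.3.1]{Del80} and by the fact that their dimensions are $O(\dim\Lambda)$.\footnote{See \cite[Th.~9.2.6]{KS99}. The argument needs no hypothesis on $G$. On the finite \'etale cover $Y$ of $\mathcal U_{\overline\Ff_q}$ that trivializes a lattice in $\mathcal G$ modulo $\ell$, the monodromy is pro-$\ell$. The reduction of a lattice in $\Lambda(\mathcal G)$ is thus an iterated extension of constant sheaves on $Y$, whence $h^i_c(\mathcal U_{\overline\Ff_q},\Lambda(\mathcal G))\le h^i_c(Y,\Lambda(\mathcal G))\le h^i_c(Y,\Ff_\ell)\dim\Lambda$.}

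\subsection{The monodromy group}

Results of the following kind are due to Katz \cite{Kat02,Kat05}, and determining $G$ from a fourth moment is the method of Larsen and Katz \cite{Kat04}. That method leaves open the possibility that $G$ is finite. We exclude it by noting that an integer cannot have Gaussian moments.

\begin{proposition}\label{prop:monodromy}
The group $G$ contains $\SO_N$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:moments}
\lim_{n\to\infty}\mathbb E_f(\tr\Theta_f)^{2j}=\frac{(2j)!}{2^jj!}\qquad(0\le j\le54).
\end{equation}
Let $\chi$ be the quadratic character of $\Ff_Q$. For any $f\in\mathcal L(D)(\Ff_Q)$ put
\[
Z(f)=-Q^{-1/2}\sum_{x\in(C\setminus S)(\Ff_Q)}\lambda_n(x)\chi(f(x)).
\]
If $f\ne0$, this sum differs in $O(1)$ terms from the sum \eqref{eq:trace} that computes $s_1$ for $E_f/\Ff_Q(C)$. Thus $Z(f)=\tr\Theta_f+O(Q^{-1/2})$ on $\mathcal U(\Ff_Q)$. Moreover $Z(f)=O(1)$ for all $f$, since the conductor of $E_f$ has bounded degree. It is therefore enough to compute the moments of $Z$ over the whole vector space.

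By Riemann--Roch and the inequality $d-108\ge2g-1$, the values of $f$ at up to $108$ distinct points of $(C\setminus S)(\Ff_Q)$ are independent and uniform in $\Ff_Q$. Expand $Z^{2j}$ as a sum over $2j$-tuples of points. A tuple in which some point occurs an odd number of times has mean zero. Among the others, those with fewer than $j$ distinct points contribute $O(1/Q)$. Each of the $(2j)!/(2^jj!)$ pairings contributes $(Q^{-1}\sum_x\lambda_n(x)^2)^j+O(1/Q)$, which tends to $1$ by \eqref{eq:weil}. This proves \eqref{eq:moments}.

Let $V=\Cc^N$. Apply \eqref{eq:deligne} to $V^{\otimes4}$, along a sequence $n\to\infty$ for which all $\omega_i^n\to1$. By \eqref{eq:moments} we get $\dim\End_G(V\otimes V)=\dim(V^{\otimes4})^G=3$. The three summands of
\[
V\otimes V=\Cc\oplus{\textstyle\bigwedge^2}V\oplus\Sym^2_0V
\]
are therefore irreducible under $G$. In particular $\End_G(V)=\Cc$, and the Lie algebra of $G$, being a $G$-stable subspace of $\mathfrak{so}_N\simeq\bigwedge^2V$, is $\mathfrak{so}_N$ or $0$.

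Suppose that it is $0$, so that $G$ is finite. Each $\Frob_f$ normalizes $G$, so some power of it centralizes $G$ and is an orthogonal scalar, that is $\pm1$. The rational number $\tr\Theta_f$ is then a sum of roots of unity, hence an integer. But $\cos y\le\sum_{j=0}^{54}(-1)^jy^{2j}/(2j)!$ for all real $y$, so \eqref{eq:moments} yields
\[
1=\lim_{n\to\infty}\mathbb E_f\cos(2\pi\tr\Theta_f)\le\sum_{j=0}^{54}\frac{(-2\pi^2)^j}{j!}\le\ee^{-2\pi^2}+\frac{(2\pi^2)^{55}}{55!}<1,
\]
which is absurd.
\end{proof}

\subsection{Small relations: proof of Theorem~\ref{th:LI}}

A matrix $A\in\Oo(N)$ has the \emph{forced} eigenvalue $\det A$ if $N$ is odd, and the forced eigenvalues $1,-1$ if $N$ is even and $\det A=-1$. We write its remaining eigenvalues as $\ee^{\pm\ii\phi_1},\dots,\ee^{\pm\ii\phi_k}$, with $\phi=(\phi_1,\dots,\phi_k)\in[0,\pi]^k$. The integer $k$ is constant on each of the two components of $\Oo(N)$. Call $A$ \emph{dependent} if $\pi,\phi_1,\dots,\phi_k$ are linearly dependent over $\Qq$. If $\Theta_f$ is not dependent, its only real eigenvalues are the forced ones, so $E_f$ satisfies LI and has analytic rank at most $1$.

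The dependent matrices form a null set. As Kowalski points out in \cite[\S1]{Kow08}, this set is dense, so equidistribution does not apply to it directly. The next lemma removes this obstacle.

\begin{lemma}\label{lem:small}
There is an integer $H\ll(\log Q)^N$ such that, whenever $\Theta_f$ is dependent, its angles satisfy $b\cdot\phi\in2\pi\Zz$ for some $b\in\Zz^k$ with $0<\|b\|_\infty\le H$.
\end{lemma}

\begin{proof}
The numbers $z_j=\ee^{\ii\phi_j}$ lie in the splitting field $F$ of the $L$-function, which has degree at most $N!$. All their conjugates have modulus $1$, and $Qz_j^{\pm1}$ are algebraic integers. Hence $|\ord_{\mathfrak p}z_j|\le\ord_{\mathfrak p}Q\ll\log Q$ for every prime $\mathfrak p$ of $F$. By hypothesis the linear system
\[
\sum_{j=1}^kb_j\ord_{\mathfrak p}z_j=0\qquad\text{for all }\mathfrak p
\]
has a nonzero solution. By Cramer's rule it has a nonzero integral solution with $\|b\|_\infty\ll(\log Q)^{k-1}$. Then $\prod_jz_j^{b_j}$ is a unit whose conjugates have modulus $1$, so it is a root of unity by Kronecker's theorem. Its order is bounded in terms of $[F:\Qq]$, and we multiply $b$ by this order.
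\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:LI}]
For an integer $M\ge1$, consider the class function
\[
\Psi(A)=\sum_{\substack{b\in\Zz^k\\0<\|b\|_\infty\le H}}\cos^{2M}(b\cdot\phi)
\]
on $\Oo(N)$. We have $0\le\Psi\ll H^N$, and by Lemma~\ref{lem:small} the proportion of $f$ with $\Theta_f$ dependent is at most $\mathbb E_f\Psi(\Theta_f)$. By Weyl's integration formula \cite[\S5.0]{KS99}, the angles $\phi$ have a bounded density on each component. As $\cos^{2M}$ has mean $4^{-M}\binom{2M}M\le M^{-1/2}$, the Haar integral of $\Psi$ satisfies
\begin{equation}\label{eq:haar}
\int_{\Oo(N)}\Psi\ll H^NM^{-1/2}.
\end{equation}

Next we bound the degree of $\Psi$. On each component it is invariant under permutations and sign changes of the $\phi_j$. So it is a symmetric polynomial in the $2\cos\phi_j$, of degree at most $2MH$ in each, and hence a polynomial of degree at most $2MH$ in their elementary symmetric functions. These are linear combinations of the coefficients of the characteristic polynomial of $A$. Joining the two components with the factors $(1\pm\det A)/2$, we see that $\Psi$ is a polynomial of degree at most $R=3MHN$ in the entries of $A$.

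The polynomial functions of degree at most $R$ on $\Oo(N)$ form a space of dimension at most $(R+1)^{N^2}$, stable under left and right translations. By the Peter--Weyl theorem, $\Psi=\sum_\Lambda c_\Lambda\tr\Lambda$ for a set of irreducible $\Lambda$ with $\sum(\dim\Lambda)^2\le(R+1)^{N^2}$. The Cauchy--Schwarz inequality gives
\[
\sum_\Lambda|c_\Lambda|\dim\Lambda\le\|\Psi\|_2\,(R+1)^{N^2/2}\ll H^N(MH)^{N^2/2}.
\]
By Proposition~\ref{prop:monodromy}, the only irreducible $\Lambda$ that can have $G$-invariants are $1$ and $\det$. Since $\Psi\ge0$, we have $|c_{\det}|\le c_1=\int\Psi$. Thus \eqref{eq:deligne} and \eqref{eq:haar} give
\[
\mathbb E_f\Psi(\Theta_f)\ll H^NM^{-1/2}+H^N(MH)^{N^2/2}Q^{-1/2}.
\]
For $M=\lceil Q^{1/(N^2+1)}\rceil$ this is $\ll(\log Q)^{O(1)}Q^{-1/(2N^2+2)}\ll Q^{-1/(3N^2)}$.
\end{proof}

\section{Central limit theorem}\label{sec:CLT}

We use the Berry--Esseen theorem in its textbook form \cite[\S XVI.5]{Fel71}. If $W$ is a sum of independent centered variables $\xi_j$ and has variance $\sigma^2>0$, then
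\begin{equation}\label{eq:BE}
\sup_x\big|\Pp[W\le x\sigma]-\Phi(x)\big|\le6\sigma^{-3}\sum_j\mathbb E|\xi_j|^3\le6\sigma^{-1}\max_j\|\xi_j\|_\infty.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:race}(ii)]
All implied constants in this proof are absolute. By LI, the element $(-1,\ee^{\ii\theta_1},\dots,\ee^{\ii\theta_k})$ generates a dense subgroup of $\{\pm1\}\times(S^1)^k$. Since $\frac12\le|w|\le4$, the identity \eqref{eq:model} becomes
\[
X_E=W+O(r+1),\qquad W=\sum_{j=1}^k2|w(\theta_j)|\cos u_j,
\]
with $u_1,\dots,u_k$ independent and uniform in $[0,2\pi]$. We have $2k\ge N-r-1\ge N/2$, so the variance $\sigma^2=2\sum_{j\le k}|w(\theta_j)|^2$ of $W$ satisfies $\sigma^2\asymp N$. As $\Phi$ is Lipschitz, \eqref{eq:BE} gives
\begin{equation}\label{eq:CLT}
\sup_x\big|\Pp[X_E\le x\sigma]-\Phi(x)\big|\ll\frac{r+1}{\sqrt N}.
\end{equation}
Conditioning on all coordinates but $u_1$ shows that $X_E$ has no atom. Hence $\delta(E)$ exists and equals $\Pp[X_E>0]$, and the first estimate is the case $x=0$ of \eqref{eq:CLT}.

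For the second, we compare $\sigma^2$ with $\tau^2=qN/(q-1)$. The function $|w|^2$ is a multiple of the Poisson kernel:
\[
|w(\theta)|^2=\frac q{q-1}\sum_{n\in\Zz}\rho^{|n|}\ee^{\ii n\theta}.
\]
Summing over all $N$ angles, we find
\[
\sigma^2+O(r+1)=\tau^2+\frac{2q}{q-1}\sum_{n\ge1}q^{-n/2}s_n.
\]
Now $|s_n|\le N$, and $|s_n|\le4(g+1)q^{n/2}$ by \eqref{eq:trace} and \eqref{eq:weil}. The geometric mean of these two bounds shows that the last series is $O(\sqrt{(g+1)N})$. Therefore $|\tau/\sigma-1|\ll(r+\sqrt{g+1})/\sqrt N$. Since $\tau/\sigma\asymp1$, we have $|\Phi(x\tau/\sigma)-\Phi(x)|\ll|\tau/\sigma-1|$ uniformly in $x$, and we conclude by applying \eqref{eq:CLT} at $x\tau/\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:generic}]
Take $c\ge9$, so that there is nothing to prove for $d\le320$. Otherwise $d-2g\ge d/3\ge107$, and Section~\ref{sec:family} applies. Both $\mathcal F$ and $\mathcal U$ contain all but a proportion $O(q^{-n})$ of the $\Ff_{q^n}$-points of $\mathcal L(D)$, so we may assume that $\mathcal F=\mathcal U$. By Theorem~\ref{th:LI}, outside a proportion $O(q^{-n/(3N^2)})$ of parameters, $E_f$ satisfies LI and has analytic rank at most $1$. For these $f$, Theorem~\ref{th:race}(ii) over $\Ff_{q^n}(C)$ shows that $\delta(E_f)$ exists and that $|\delta(E_f)-\frac12|\ll N^{-1/2}$, with an absolute constant. Finally $d\le N\ll_Ed$ by \eqref{eq:N}, which provides $c$ and $c_E$.
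\end{proof}

\end{document}
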